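# Class field theory for singular arithmetic schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend tame class field theory, and class field theory with modulus, from regular schemes to all separated schemes of finite type over $\mathbb Z$. The kernel and cokernel of the reciprocity map are described by two finitely generated combinatorial homology groups. The map is an isomorphism for schemes with quotient singularities, including wild ones. We also compute Schmidt's relative Chow group for an arbitrary divisor, and remove the resolution hypothesis from the theorems of Geisser and Schmidt on singular varieties. Resolution of singularities is never assumed.

## 1. Results

Let Sch be the category of separated schemes of finite type over $\mathbb Z$. The group $Z_0(X)$ of zero-cycles is covariant for all morphisms in Sch. A *curve on* $X$ is a closed integral one-dimensional subscheme $C$. We write $\tilde C$ for its normalization and $\bar C\supset\tilde C$ for its regular proper model.

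A *modulus* $\mathfrak m$ on $X$ assigns to each curve a divisor $\mathfrak m_C$ with support $\bar C\setminus\tilde C$, in one of two ways.

* The *tame modulus* $t$ takes the reduced divisor.
* Given an open immersion of $X$ into a proper $\bar X\in$ Sch, and a closed subscheme $M$ with support $\bar X\setminus X$, take the pullback of $M$ to $\bar C$.

Put
$$\mathrm{Cl}(X,\mathfrak m)=Z_0(X)\big/\big\langle \operatorname{div}f : f\in k(C)^\times,\ f\equiv1 \bmod \mathfrak m_C\big\rangle .$$
Let $H^1_{\mathfrak m}(X,A)\subset H^1_{\text{ét}}(X,A)$ consist of the classes which, on every $\tilde C$, have conductor at most $\mathfrak m_C$ and split at the real places. Let $\pi(X,\mathfrak m)$ be the Pontryagin dual of $H^1_{\mathfrak m}(X,\mathbb Q/\mathbb Z)$. By Artin reciprocity, Frobenius elements define
$$\mathrm{rec}:\mathrm{Cl}(X,\mathfrak m)\to\pi(X,\mathfrak m).$$
For the tame modulus, the source is the singular homology group $h_0(X)$ [S2, §5], which is $\mathrm{CH}_0(X)$ if $X$ is proper. The target is the modified abelian tame fundamental group $\tilde\pi_1^{t,\mathrm{ab}}(X)$.

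### Previous results

Schmidt [S1], extending work of Bloch and Kato–Saito, proved $\mathrm{CH}_0(X,D)\cong\tilde\pi_1^t(X,D)^{\mathrm{ab}}$. He assumed that $X$ is regular, proper and flat with projective generic fibre, and that the vertical components of the divisor $D$ are normal, or satisfy a weaker condition $(\mu)$.

The best general results since then concern regular schemes.

* In the flat case, Wiesend [W] and Kerz–Schmidt [KSc1] described the whole abelian fundamental group, and Schmidt [S2] deduced $h_0(X)\cong\tilde\pi_1^{t,\mathrm{ab}}(X)$.
* Over finite fields, the tame theory is due to Schmidt–Spieß [SS], and the theory with modulus to Kerz–Saito [KSa1] and Binda–Krishna–Saito [BKS].

For singular varieties over finite fields, rec can fail to be injective [MSA]. Geisser and Schmidt [GS2] corrected this using Weil–Suslin homology, assuming resolution of singularities. For proper schemes, the failure of rec to be bijective has been related to Kato homology [JS]. Over fields, the associated weight homology has been studied using resolution or after inverting the characteristic [GiS, KSa2, KeS]. The results of [GK] on normal varieties concern the fundamental group of the regular locus, which is a different group.

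### New results

In §4 we attach to each $X\in$ Sch a simplicial set with finitely many simplices in each degree. We prove that its integral homology groups $H_1^W(X)$ and $H_2^W(X)$ are independent of choices and functorial in $X$. If $X$ is a union of regular closed subschemes with regular intersections, they are the homology groups of the dual complex. A hat denotes profinite completion.

**Theorem A.** *For every $X\in$ Sch and every modulus $\mathfrak m$, there is a natural exact sequence*
$$H_2^W(X)^\wedge\to \mathrm{Cl}(X,\mathfrak m)^\wedge\xrightarrow{\mathrm{rec}}\pi(X,\mathfrak m)\to H_1^W(X)^\wedge\to0 .$$
*The group $h_0(X)$ is finitely generated. If $X$ is flat over $\mathbb Z$, it is finite, and we have an exact sequence*
$$H_2^W(X)\to h_0(X)\xrightarrow{\mathrm{rec}}\tilde\pi_1^{t,\mathrm{ab}}(X)\to H_1^W(X)^\wedge\to0 .$$

Say that $X$ has *quotient singularities* if every closed point has an étale neighbourhood, with trivial residue extension, of the form $Y/G$, where $Y\in$ Sch is regular affine and $G$ is finite. There is no restriction on the order of $G$. Such schemes are normal. Examples are regular schemes, symmetric powers of smooth quasi-projective $\mathbb Z$-schemes, and the coarse moduli schemes $M_g$ and $A_g$ over $\mathbb Z$.

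**Theorem B.** *If $X$ has quotient singularities, then $H_1^W(X)=H_2^W(X)=0$, and $\mathrm{Cl}(X,\mathfrak m)^\wedge\cong\pi(X,\mathfrak m)$ for every modulus. If $X$ is also flat, then $\mathrm{rec}:h_0(X)\to\tilde\pi_1^{t,\mathrm{ab}}(X)$ is an isomorphism of finite groups.*

This fails for normal schemes (Example 4.5).

The next theorem removes both the projectivity hypothesis and the hypothesis on $D$ from the main theorem of [S1], in its original formulation.

**Theorem C.** *Let $X$ be regular, connected, proper and flat over $\mathbb Z$, and let $D=\sum D_i$ be any sum of distinct prime divisors. For vertical $D_i$, let $q_i=\#H^0(D_i,\mathcal O_{D_i})$, and let $I_i\subset\tilde\pi_1^t(X,D)^{\mathrm{ab}}$ be the inertia group of its generic point. Frobenius elements induce an isomorphism*
$$\mathrm{CH}_0(X,D)\cong\tilde\pi_1^t(X,D)^{\mathrm{ab}}\Big/\sum_{D_i\text{ vertical}}(q_i-1)I_i .$$

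Thus the conclusion of [S1] holds exactly when all $(q_i-1)I_i$ vanish. They vanish for normal $D_i$, but not in general (Example 5.1).

Finally, we prove the main theorems of [GS1] and [GS2] without their resolution hypothesis.

**Theorem D.** *Let $X$ be separated and of finite type over a field $k$.*

1. *If $k$ is algebraically closed, the map $H_1^S(X,\mathbb Z/m)\to\pi_1^{t,\mathrm{ab}}(X)/m$ of [GS1] is an isomorphism for every $m\ge1$.*
2. *If $k$ is finite and $X$ is connected, the kernel of the surjection $H_1^{WS}(X,\mathbb Z)\to\Pi_1^{t,\mathrm{ab}}(X)_W$ of [GS2] is the maximal divisible subgroup.*

The main step towards Theorem A is Proposition 3.1, which shows that quotient singularities behave like regular points for class field theory. De Jong's Galois alterations can then replace resolution, without inverting any prime. The use of data on curves is Wiesend's, and the use of hyperenvelopes follows Gillet–Soulé. The blow-up in §3 is in the spirit of the Kollár–Szabó fixed point argument [RY, Appendix].

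## 2. Skeleton characters

Throughout, $A$ is a finite abelian group, and cohomology is étale unless indicated. A class $\alpha\in H^1(X,A)$ defines
$$\mathrm{fr}(\alpha):Z_0(X)\to A,\qquad [x]\mapsto\alpha(\mathrm{Frob}_x).$$
Call such homomorphisms *algebraic*. We use the following known facts.

**(F1) Classical class field theory.** A class $\alpha$ lies in $H^1_{\mathfrak m}(X,A)$ if and only if $\mathrm{fr}(\alpha)$ factors through $\mathrm{Cl}(X,\mathfrak m)$. Every homomorphism $\mathrm{Cl}(X,\mathfrak m)\to A$ is algebraic on each $\tilde C$.

**(F2) Chebotarev** [KSc1, §1]. If $X$ is normal and $\mathrm{fr}(\alpha)$ vanishes on a dense open subscheme, then $\alpha=0$.

**(F3) The curve test** [KSc2, Prop. 4.1]. Let $V$ be regular, excellent and pure-dimensional, and let $U\subset V$ be dense open. An étale covering of $U$ extends to $V$ if its pullback extends over the normalization of every curve on $V$ meeting $U$.

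**(F4) Existence theorems.** Let $U\in$ Sch be regular, connected and affine.

* If $U$ is flat, every continuous finite-order character of Wiesend's class group
$$\operatorname{coker}\Big(\bigoplus_C k(C)^\times\to Z_0(U)\oplus\bigoplus_C\bigoplus_{v\notin\tilde C}k(C)_v^\times\Big)$$
comes from $\pi_1^{\mathrm{ab}}(U)$ [KSc1, Thm. 8.1].
* Suppose $U$ lies over a finite field, $\bar U$ is a normal compactification, and $B$ is an effective Cartier divisor with support $\bar U\setminus U$. Then every homomorphism $\mathrm{Cl}(U,B)\to A$ is algebraic. This is the dual form of [BKS, Thm. 1.2].

**(F5) Galois alterations** [dJ2, Thm. 5.13, Cor. 5.15]. For integral $X\in$ Sch there are a projective alteration $Y\to X$, with $Y$ regular and integral, and a finite group $G$ of $X$-automorphisms of $Y$, such that $k(Y)^G/k(X)$ is purely inseparable.

**Definition.** A *skeleton character* is a homomorphism $\chi:Z_0(X)\to A$ which is algebraic

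* on $\tilde C$, for every curve $C$ on $X$, and
* on some dense open of every integral closed subscheme of $X$.

These form a group $S(X,A)$. It is contravariant in $X$. Indeed, under a morphism $X'\to X$, a normalized curve maps to a closed point or factors through a normalized curve on $X$, and an integral subscheme dominates the closure of its image.

**Lemma 2.1.** $\operatorname{Hom}(\mathrm{Cl}(X,\mathfrak m),A)\subset S(X,A)$.

*Proof.* Let $\chi$ be such a homomorphism. The first condition is (F1). For the second, let $U$ be a regular affine dense open of an integral closed subscheme, which we may take of positive dimension.

Suppose $U$ is flat. The classes representing $\chi$ on the normalized curves give characters of the groups $k(C)_v^\times$. By Artin reciprocity, these and $\chi$ define a continuous character of Wiesend's class group. Apply (F4).

Otherwise choose $(\bar U,B)$ as in (F4). If $\mathfrak m$ is given by $(\bar X,M)$, choose $\bar U$ mapping to $\bar X$, and replace $B$ by a multiple containing the preimage of $M$. Then $\chi|_U$ factors through $\mathrm{Cl}(U,B)$, and (F4) applies. ∎

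**Lemma 2.2.** *If $V\in$ Sch is regular, then $\mathrm{fr}:H^1(V,A)\to S(V,A)$ is bijective.*

*Proof.* Injectivity is (F2). We may assume $V$ connected of positive dimension. Let $\chi\in S(V,A)$ be represented by $\alpha$ on a dense open $U$. For a curve $C$ meeting $U$, the class representing $\chi$ on $\tilde C$ agrees with $\alpha$ over $U$, by (F2). So $\alpha$ extends to $V$ by (F3). By (F2) again, $\chi-\mathrm{fr}(\alpha)$ vanishes on all these $\tilde C$.

It remains to see that every closed point $y$ is a regular point of a curve meeting $U$. Choose $0\ne f\in\mathcal O_{V,y}$ vanishing off $U$, and regular parameters $t_1,\dots,t_d$. If $d\geq2$, one of the pairwise non-associate primes $t_1+t_2^j$ does not divide $f$. Pass to the quotient by it, which is regular, and induct. ∎

## 3. Quotient singularities

**Proposition 3.1.** *If $X$ has quotient singularities, then $\mathrm{fr}:H^1(X,A)\to S(X,A)$ is bijective.*

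*Proof.* Injectivity is (F2). Let $\chi\in S(X,A)$ be represented on a dense open $U$ by an $A$-torsor $T$. We prove two statements.

(a) $T$ extends to $X$.

(b) If $T$ is trivial, then $\chi=0$.

Surjectivity follows by applying (b) to the difference between $\chi$ and the character of the extension in (a).

Statement (a) says that the normalization of $X$ in $T$ is étale, which is an étale-local condition. Statement (b) can be checked at a closed point on an étale neighbourhood with the same residue field. So we may assume $X=Y/G$, where $Y$ is regular, affine and connected of dimension $d\ge1$, and $G$ acts faithfully.

By Lemma 2.2 and (F2), the pullback of $T$ extends to a torsor $P$ on $Y$. Since $Y$ is normal, the natural $G$-action extends to $P$ and commutes with $A$.

*Step 1: a divisor over a closed point.* Fix a closed point $x\in X$ and put $k=k(x)$. Let $Y'$ be the blow-up of $Y$ in the reduced fibre over $x$, with exceptional divisor $E$. Because $Y$ is regular,
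$$E\otimes_k\bar k=\coprod_{\bar y}E_{\bar y},\qquad E_{\bar y}\cong\mathbb P^{d-1}_{\bar k},$$
where $\bar y$ runs through the geometric fibre of $Y$ over $x$. The group $G$ permutes these components transitively.

The quotient $X'=Y'/G$ is normal and birational to $X$. Let $F\subset X'$ be the reduced image of $E$. It is a $k$-scheme, and each $E_{\bar y}$ maps finitely onto $F_{\bar k}$. Thus $F$ is a prime divisor which is geometrically irreducible over $k$.

The regular locus $V$ of $X'$ contains the generic point of $F$. By Lemma 2.2, the pullback of $\chi$ to $V$ is represented by a torsor $Q$. By (F2), $Q$ is generically isomorphic to $T$.

Choose a regular dense open $F^0\subset F\cap V$. Since $F$ maps to $x$, for closed points $z\in F^0$ we have
$$\mathrm{fr}(Q)([z])=[k(z):k]\,\chi([x]).$$
Let $Q_x$ be the torsor over $\operatorname{Spec}k$ with Frobenius $\chi([x])$. By (F2),
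$$Q|_{F^0}\cong Q_x\times_kF^0. \tag{1}$$

*Step 2: proof of (b).* If $T$ is trivial, so is $Q$. Since $F^0$ is geometrically connected over $k$, (1) forces $Q_x$ to be trivial. Hence $\chi([x])=0$.

*Step 3: stabilizers act trivially on the fibres of $P$.* Let $W\subset Y'$ be the preimage of $V$. The pullbacks of $P$ and $Q$ to $W$ are generically $G$-equivariantly isomorphic. By normality, the isomorphism extends over $W$.

By (1), $Q$ has a section over $F^0_{\bar k}$. Hence the pullback of $P$ has a $G$-invariant section over the preimage of $F^0_{\bar k}$ in $E\otimes_k\bar k$. This preimage meets $E_{\bar y}$ in a nonempty connected open set $E^0_{\bar y}$.

The map $E_{\bar y}\to Y$ factors through $\bar y$. So the section is a morphism from $E^0_{\bar y}$ to the finite set $P_{\bar y}$, equivariant for the stabilizer $G_{\bar y}$. It is constant, so $G_{\bar y}$ fixes a point of $P_{\bar y}$. Since $G_{\bar y}$ commutes with $A$, it acts trivially on $P_{\bar y}$.

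*Step 4: proof of (a).* The group $A$ acts on $P/G$ with quotient $X$. Suppose $a\in A$ fixes the image of a point $\bar p\in P_{\bar y}$, with $\bar y$ over a closed point. Then $a\bar p=g\bar p$ for some $g\in G$. Necessarily $g\in G_{\bar y}$, so $a=0$ by Step 3.

Fixed loci are closed, so $A$ acts freely. Therefore $P/G\to X$ is an $A$-torsor [SGA1, V §2]. Over $U$ it equals $(T\times_XY)/G=T$, since quotients commute with flat base change. ∎

## 4. Descent and the proofs of Theorems A and B

An *envelope* is a proper morphism which is surjective on $K$-points for every perfect field $K$. Equivalently, every point has a preimage with purely inseparable residue extension. This is slightly weaker than the usual definition. Envelopes are stable under composition and base change.

A *hyperenvelope* is an augmented simplicial scheme $X_\bullet\to X$ in Sch such that $X_0\to X$ and all maps $X_{n+1}\to(\operatorname{cosk}^X_nX_\bullet)_{n+1}$ are envelopes. Call it *good* if every $X_n$ has quotient singularities.

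**Lemma 4.1.** *Every $X\in$ Sch has a good hyperenvelope, and every hyperenvelope is refined by a good one.*

*Proof.* Apply (F5) to each reduced irreducible component of $X$. The quotient $Y/G$ exists because $Y$ is projective over $X$. It is proper over $X$, and is a universal homeomorphism over a dense open of the component. By noetherian induction on the remaining closed subset, $X$ has an envelope with quotient singularities.

Now apply the inductive construction of [De, 6.2.5–6.2.8]. Each term it produces is a finite disjoint union of envelopes chosen in this way. ∎

For a good hyperenvelope, let $\Gamma=\pi_0(X_\bullet)$ be the simplicial set of connected components. Define
$$H_i^W(X)=H_i(\Gamma,\mathbb Z),\qquad i=1,2 .$$
These groups are finitely generated. Independence of $X_\bullet$ is proved in Proposition 4.4.

**Lemma 4.2.** *For any hyperenvelope, $S(X,A)$ is the equalizer of $S(X_0,A)\rightrightarrows S(X_1,A)$.*

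*Proof.* For every finite field $K$, the diagram $X_1(K)\rightrightarrows X_0(K)\to X(K)$ is a coequalizer of sets. Hence
$$Z_0(X_1)\to Z_0(X_0)\to Z_0(X)\to0$$
is exact. To see this, lift each closed point $x$ to a point $x_0$ with the same residue field. For any closed point $x'$ over $x$, the coequalizer for $K=k(x')$ shows that $[x']-[k(x'):k(x)][x_0]$ comes from $Z_0(X_1)$.

So an element of the equalizer descends uniquely to a homomorphism $\chi:Z_0(X)\to A$. We check that $\chi$ is a skeleton character.

Let $Z\subset X$ be integral and closed. Choose an integral closed $Z'\subset X_0$ over it with $k(Z')/k(Z)$ purely inseparable. Over a dense open of $Z$, the map $Z'\to Z$ is a finite universal homeomorphism. If $Z$ is a curve, then $\tilde Z'\to\tilde Z$ is one as well. Such maps induce bijections on $H^1(-,A)$, and on $Z_0$ because finite fields are perfect. Both conditions in the definition therefore descend. ∎

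**Proposition 4.3.** *For a good hyperenvelope there is a natural exact sequence*
$$0\to H^1(\Gamma,A)\to H^1(X,A)\xrightarrow{\mathrm{fr}}S(X,A)\to H^2(\Gamma,A)\to H^2(X,A). \tag{2}$$

*Proof.* Proper hypercoverings satisfy cohomological descent for torsion sheaves [SGA4, Vbis]. So there is a spectral sequence
$$E_1^{pq}=H^q(X_p,A)\Rightarrow H^{p+q}(X,A).$$
We have $E_2^{p,0}=H^p(\Gamma,A)$. By Proposition 3.1 and Lemma 4.2, $E_2^{0,1}=S(X,A)$, and the edge map is fr. Sequence (2) is the five-term sequence. ∎

**Proposition 4.4.** *For $i=1,2$, the group $H_i(\Gamma,\mathbb Z)$ vanishes if $X$ has quotient singularities. For arbitrary $X$, it is independent of the good hyperenvelope and functorial in $X$.*

*Proof.* Suppose first that $X$ has quotient singularities. For $U\to X$ étale in Sch, the scheme $U$ has quotient singularities, and $U_\bullet=X_\bullet\times_XU$ is a good hyperenvelope of $U$. Consider the complex of Nisnevich sheaves
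$$K^n(U)=H^0(U_n,A).$$

Since $X_n$ is normal, $K^n$ is the product of the direct images of $A$ from the generic points of $X_n$. Finite products of fields have no higher Nisnevich cohomology, so $K^n$ is acyclic. The constant sheaf $A$ on $X$ is acyclic for the same reason. Thus
$$H^i(\Gamma,A)=\mathbb H^i_{\mathrm{Nis}}(X,K),\qquad \mathcal H^0(K)=A .$$

By (2) and Proposition 3.1, $H^1(K(U))=0$, and $H^2(K(U))$ injects into $H^2(U,A)$.

Let $c\in H^2(K(U))$, and let $u\in U$ be any point. The point $\operatorname{Spec}k(u)^{\mathrm{perf}}\to U$ lifts to $U_0$, and so gives a map from a constant simplicial scheme to $U_\bullet$. By naturality of the edge map, $c$ vanishes in
$$H^2(k(u)^{\mathrm{perf}},A)=H^2(\mathcal O^h_{U,u},A).$$
Hence it vanishes in $H^2(U',A)$ for some Nisnevich neighbourhood $U'$ of $u$. By injectivity, it vanishes in $H^2(K(U'))$.

We have shown $\mathcal H^1(K)=\mathcal H^2(K)=0$. So $H^i(\Gamma,A)=0$ for $i=1,2$ and all finite $A$. By universal coefficients and finite generation, $H_1(\Gamma,\mathbb Z)=H_2(\Gamma,\mathbb Z)=0$.

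Now give Sch the topology whose coverings are the finite families whose disjoint union is an envelope. The constant sheaf $\mathbb Q/\mathbb Z$ has sections $(\mathbb Q/\mathbb Z)^{\pi_0(X)}$. Verdier's hypercovering theorem [SGA4, V 7.4.1] and Lemma 4.1 give
$$H^i_{\mathrm{env}}(X,\mathbb Q/\mathbb Z)=\varinjlim_{X_\bullet\text{ good}}H^i(\pi_0X_\bullet,\mathbb Q/\mathbb Z).$$
By the first part, this vanishes for $i=1,2$ if $X$ has quotient singularities.

For arbitrary $X$, the spectral sequence of a good hyperenvelope in this topology therefore has zero rows $q=1,2$. It gives
$$\operatorname{Hom}(H_i(\Gamma,\mathbb Z),\mathbb Q/\mathbb Z)\cong H^i_{\mathrm{env}}(X,\mathbb Q/\mathbb Z),\qquad i\le2 .$$
So a refinement of good hyperenvelopes induces an isomorphism on $H_i$, independent of the refinement map. Any two good hyperenvelopes have a common good refinement. Functoriality follows by refining pullbacks. ∎

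**Proof of Theorems A and B.** By Lemma 2.1, $\operatorname{Hom}(\mathrm{Cl}(X,\mathfrak m),A)$ is a subgroup of $S(X,A)$. By (F1), its preimage under fr is $H^1_{\mathfrak m}(X,A)$. So (2) restricts to an exact sequence
$$0\to H^1(\Gamma,A)\to H^1_{\mathfrak m}(X,A)\to\operatorname{Hom}(\mathrm{Cl}(X,\mathfrak m),A)\to H^2(\Gamma,A).$$
Take the colimit over $A=\frac1n\mathbb Z/\mathbb Z$ and dualize. This gives the first sequence of Theorem A.

Stratify $X$ by finitely many regular connected subschemes $U_j$. The map $\bigoplus h_0(U_j)\to h_0(X)$ is onto, and each $h_0(U_j)$ is finitely generated [S2, Thms. 8.4 and 8.7]. So $h_0(X)$ is finitely generated.

If $X$ is flat, every closed point $x$ lies on a flat curve $C$. A positive multiple of $[x]$ comes from the finite ray class group $h_0(\tilde C)$. So $h_0(X)$ is torsion, hence finite.

This proves Theorem A. Theorem B follows from it and Proposition 4.4. ∎

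**Example 4.5.** Both correction terms occur for flat schemes.

The scheme $\operatorname{Spec}\mathbb Z[u]/(u^2-6u)$ consists of two copies of $\operatorname{Spec}\mathbb Z$ meeting in two points. The reduced Čech nerve of the two components is a good hyperenvelope, so $H_1^W=\mathbb Z$. Here rec is $0\to\hat{\mathbb Z}$.

Next let
$$X=\operatorname{Spec}\mathbb Z[\tfrac12][u,w]\big/\big((u^2+9)^2+(w^2+9)^2-3^5\big).$$
Where both partial derivatives vanish, the defining polynomial equals $-81$, $-162$ or $-243$. So $X$ is smooth over $\mathbb Z$ away from $x_0=(3,u,w)$, and is normal by Serre's criterion.

Let $v$ be a place of a curve on $X$ centred at $x_0$. Let $s$ be whichever of $u,w,3$ has least valuation. Dividing the equation by $s^4$ and reducing gives a nonzero solution in $k(v)$ of
$$(a^2+c^2)^2+(b^2+c^2)^2=0 .$$
So $-1$ is a square in $k(v)$, and $[k(v):\mathbb F_3]$ is even.

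Hence the coefficient of $[x_0]$ modulo $2$ is a nonzero character of $h_0(X)$. It vanishes on $X\setminus\{x_0\}$, so it is not algebraic by (F2). Thus rec is not injective.

## 5. Proof of Theorem C

Put $U=X\setminus D$ and $\Pi=\tilde\pi_1^t(X,D)^{\mathrm{ab}}$. In [S1], a character of $\ell$-power order is tame if it is unramified at all points of $X$ of residue characteristic $\ell$. This agrees with tameness on curves [KSc2, Thm. 5.4]. So $h_0(U)\cong\Pi$ by Theorem B, or by [S2].

**The presentation of $\mathrm{CH}_0(X,D)$.** For a closed point $y\in D$, let
$$J_y=\bigoplus_{(C,v)}k(C)_v^\times/(\text{principal units}),$$
where $C$ runs through the curves on $U$ and $v$ through the places of $k(C)$ centred at $y$. Choose local equations $t_i$ of the $D_i$ through $y$. With $\partial_v$ the tame symbol, define
$$\lambda_y:J_y\to\mathbb Z\oplus\bigoplus_{D_i\ni y}k(y)^\times,\qquad f_v\mapsto\Big([k(v):k(y)]\,v(f_v),\ \big(N_{k(v)/k(y)}\partial_v\{f_v,t_i\}\big)_i\Big).$$

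By [S1, Prop. 2.4, Lemma 2.5 and the description following it], $\mathrm{CH}_0(X,D)=Z_0(U)/\operatorname{div}R_{X,D}$. Here $R_{X,D}$ is the preimage of $\bigoplus_y\ker\lambda_y$ under
$$\bigoplus_Ck(C)^\times\to\bigoplus_yJ_y. \tag{3}$$
In particular, $\mathrm{CH}_0(X,D)$ is a quotient of $h_0(U)\cong\Pi$. Fix a prime $\ell$ and put $\Lambda=\mathbb Q_\ell/\mathbb Z_\ell$. We must determine which characters $\alpha:\Pi\to\Lambda$ factor through this quotient.

Local class field theory attaches to $\alpha$ characters $\alpha_y$ of $J_y$. Artin reciprocity gives $\alpha(\operatorname{div}f)=-\sum_y\alpha_y(f)$. The map (3) is onto by weak approximation. Hence $\alpha$ factors through $\mathrm{CH}_0(X,D)$ if and only if, for every $y$,
$$\alpha_y=\beta\circ\lambda_y\quad\text{for some $\Lambda$-valued character }\beta. \tag{4}$$

If $y$ has characteristic $\ell$, then $\alpha$ is unramified at $y$, and (4) holds. Moreover, $\alpha$ is unramified along the $D_i$ of characteristic $\ell$. It is also unramified along horizontal $D_i$, since by properness these contain a point of characteristic $\ell$.

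For $D_i$ of generic characteristic different from $\ell$, let $a_i\in H^0(k(D_i),\Lambda(-1))$ be the residue of $\alpha$. It is zero if $D_i$ is horizontal, and has order $\#\alpha(I_i)$ if $D_i$ is vertical.

**The local condition.** Let $y$ have characteristic different from $\ell$. Put $R=\mathcal O^h_{X,y}$ and $\tau=\prod t_i$. Every $\gamma\in H^1(R[1/\tau],\Lambda)$ induces a character $\gamma_y$ of $J_y$. Consider the classes
$$u+\sum_ib_i\cup(t_i),\qquad u\in H^1(R,\Lambda),\quad b_i\in H^0(R,\Lambda(-1))=\operatorname{Hom}(k(y)^\times,\Lambda). \tag{5}$$

Let $q=\#k(y)$. Up to a sign convention, the Hilbert symbol of order $q-1$ of $k(C)_v$ is
$$(f,t_i)=\partial_v\{f,t_i\}^{(\#k(v)-1)/(q-1)}=N_{k(v)/k(y)}\partial_v\{f,t_i\}.$$
So the characters induced by the classes (5) are exactly the characters $\beta\circ\lambda_y$.

The curves on $\operatorname{Spec}R$ not contained in $V(\tau)$ are the branches $(C,v)$. Therefore $\gamma_y=0$ implies, by (F3), that $\gamma$ extends to $R$. Consequently (4) holds if and only if $\alpha|_{R[1/\tau]}$ has the form (5).

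By purity of the branch locus, this means that for each $i$ some $b_i\in H^0(R,\Lambda(-1))$ equals the residue of $\alpha$ at every generic point of $V(t_i)$. Since $H^0(R,\Lambda(-1))=H^0(R/t_i,\Lambda(-1))$, it means that each $a_i$ extends over the henselization of $D_i$ at $y$.

**The global condition.** Let $D_i$ be vertical of characteristic different from $\ell$. View $a_i$ as a generic section of the finite étale $D_i$-scheme $\mathbb Z/\ell^n(-1)$. It extends exactly when its closure maps isomorphically to $D_i$. This can be checked after henselization at the closed points. So (4) holds for all $y$ if and only if $a_i\in H^0(D_i,\Lambda(-1))$ for all these $i$.

The scheme $D_i$ is geometrically connected over $\mathbb F_{q_i}$. Hence $H^0(D_i,\Lambda(-1))=H^0(\mathbb F_{q_i},\Lambda(-1))$, which is the subgroup of elements killed by $q_i-1$. Thus $\alpha$ factors through $\mathrm{CH}_0(X,D)$ if and only if it kills every $(q_i-1)I_i$. ∎

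If $D_i$ is normal, every generic section $a_i$ extends, so $(q_i-1)I_i=0$.

**Example 5.1.** The elliptic curve $E':y^2-2xy+y=x^3$ has discriminant $-35$. The point $P=(0,0)$ is a smooth point of order $3$ in every fibre. Let $X$ be the minimal regular model of $E=E'/\langle P\rangle$, and let $D$ be the sum of the components of its fibres at $5$ and $7$. The isogeny $E'\to E$ is a $\mathbb Z/3$-torsor over $X\setminus D$. It is tame and splits at real points, so it gives a character $\alpha$ of $\Pi$.

At $5$, the curve $E'$ has type $I_1$. The reduction is non-split, because $3\nmid\#\mathbb F_5^\times$. In the Tate parametrization $\langle P\rangle=\mu_3$, so $E$ has non-split type $I_3$. Its two non-identity components are conjugate and meet. They form one prime divisor $D_1$, with $q_1=5$.

Points of $E(\mathbb Q_5^{\mathrm{nr}})$ reducing to these components do not lift to $E'(\mathbb Q_5^{\mathrm{nr}})$. By Hensel's lemma, $\alpha$ is therefore ramified along $D_1$, and so $\alpha(4I_1)\ne0$. Hence the Frobenius map to $\Pi$ does not factor through $\mathrm{CH}_0(X,D)$.

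## 6. Proof of Theorem D

Let $k$ be algebraically closed and $A=\mathbb Z/m$. Write $H^1_S(X,A)=\operatorname{Hom}(H_1^S(X,A),A)$ for Suslin cohomology, and $H^1_t(X,A)$ for the curve-tame classes. Let
$$\theta_X:H^1_t(X,A)\to H^1_S(X,A)$$
be dual to the reciprocity map.

By [GS1, Thm. 1.1], the reciprocity map is onto, so $\theta_X$ is injective. The same theorem gives bijectivity if $m$ is invertible in $k$. It also gives bijectivity if $\dim X\le1$, since surfaces can be resolved. We must show that $\theta_X$ is onto for $m=p^r$, where $p=\operatorname{char}k$.

**Step 1: complements of normal crossing divisors.** Let $Y$ be the complement of a strict normal crossing divisor in a smooth projective $\bar Y$ of dimension $d$. We use Gysin triangles, cancellation, and duality for smooth projective varieties in Voevodsky's category of motives. These hold integrally over perfect fields ([MVW]; [HK, App. B]).

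The cone of $M(Y)\to M(\bar Y)$ is an iterated extension of shifts of motives $M(Z)(c)$, where $c\ge1$ and $Z$ is smooth projective of dimension $d-c$. By duality,
$$\operatorname{Hom}\big(\mathbb Z[i],M(Z)(c)[2c]\otimes A\big)=H^{2d-i}_{\mathcal M}(Z,A(d)).$$
By [GL], $A(d)=W_r\Omega^d_{\log}[-d]$, which is zero on $Z$ since $\dim Z<d$. Hence
$$H_1^S(Y,A)\cong H_1^S(\bar Y,A)\cong \mathrm{CH}_0(\bar Y,1;A).$$
By [Ge], the last group is dual to the finite group $H^1(\bar Y,A)$. The injections $H^1(\bar Y,A)\hookrightarrow H^1_t(Y,A)\hookrightarrow H^1_S(Y,A)$ are therefore bijections.

**Step 2: realizing cocycles.** A *marked torsor* $(T,s)$ is a tame $A$-torsor with a chosen point $s_x\in T_x$ for every $x\in X(k)$. By [GS1, §2], its pullback along a finite correspondence $\gamma\in\operatorname{Cor}(\Delta^1,X)$ is a trivial torsor. The fibres at $0$ and $1$ are canonically sums of fibres of $T$, so $s$ gives each a base point. Comparing these by parallel transport defines $c_{T,s}(\gamma)\in A$.

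This construction is additive in $\gamma$ and in $(T,s)$. It is also compatible with morphisms of schemes. Indeed, on a smooth curve finite over $\Delta^1$, the correspondence becomes a sum of morphisms $\sum n_jf_j$, and the transport is that of the trivial torsor $\sum n_jf_j^*T$.

On cycles modulo $m$, $c_{T,s}$ is by definition the pairing of [GS1]. So it is a cocycle representing $\theta_X(T)$. Changing $s$ by a function $X(k)\to A$ changes $c_{T,s}$, up to sign, by the coboundary of that function.

Call $(T,s)$ a *realization* of a cocycle $\varphi$ if $c_{T,s}=\varphi$. A realization exists exactly when $[\varphi]$ lies in the image of $\theta_X$.

A realization is unique up to unique isomorphism. For if $c_{T,s}=0$, then $T$ is trivial by injectivity of $\theta_X$, and $s$ becomes an element of $H^0_S(X,A)$. Such a function is locally constant, because the degree-zero part of $H^S_0$ of a connected scheme is generated by images of semi-abelian Jacobians and is therefore divisible. So $s$ is a section of $T$.

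**Step 3: descent.** Let $\varphi$ be a cocycle on $X$. By [dJ1, Thm. 4.1], there is a proper surjection $Y\to X$ whose connected components are as in Step 1. So $\varphi|_Y$ has a realization.

By uniqueness on $Y\times_XY$ and $Y\times_XY\times_XY$, this realization carries a descent datum compatible with the marking. Proper surjections are of effective descent for étale coverings [SGA1, IX 4.12]. We obtain a torsor $T$ on $X$ and points $s_x\in T_x$.

Let $C\subset X$ be any closed subscheme of dimension at most one. Then $\varphi|_C$ has a realization. By uniqueness, its pullback to $Y\times_XC$ agrees with that of $(T,s)$, compatibly with descent data. So $(T,s)|_C$ realizes $\varphi|_C$. In particular $T$ is tame.

Every element of $\operatorname{Cor}(\Delta^1,X)$ comes from such a $C$, so $c_{T,s}=\varphi$. This proves part 1.

**Step 4: finite fields.** Let $k$ be finite with Frobenius $F$. Put $H=H_1^{WS}(X,\mathbb Z)$ and $\Pi_W=\Pi_1^{t,\mathrm{ab}}(X)_W$. By [GS2, Thms. 1.1 and 1.2], $\Pi_W$ is finitely generated and $H\to\Pi_W$ is onto. By [GS2, §§2–3], there are exact sequences
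$$0\to H_1^S(X_{\bar k},A)_F\to H/m\to H_0^S(X_{\bar k},A)^F\to0,$$
$$0\to H^0(X_{\bar k},A)_F\to\operatorname{Hom}(\Pi_W,A)\to H^1_t(X_{\bar k},A)^F\to0 .$$
The pairing of part 1 is Galois equivariant, so $H/m$ and $\Pi_W/m$ have the same finite order. Hence $H/m\cong\Pi_W/m$, and $N=\ker(H\to\Pi_W)$ lies in $mH$ for every $m$.

Let $e\ge1$ kill the torsion of $\Pi_W$. Given $x\in N$ and $m\ge1$, write $x=mey$. The image of $y$ is torsion, so $ey\in N$. Thus $N$ is divisible. Conversely, every divisible subgroup maps to zero in the finitely generated group $\Pi_W$. ∎

## References

* [BKS] F. Binda, A. Krishna, S. Saito, *Bloch's formula for 0-cycles with modulus and higher dimensional class field theory*, J. Algebraic Geom. 32 (2023); arXiv:2002.01856.
* [De] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).
* [dJ1] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).
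* [dJ2] A. J. de Jong, *Families of curves and alterations*, Ann. Inst. Fourier 47 (1997).
* [Ge] T. Geisser, *Duality via cycle complexes*, Ann. of Math. 172 (2010).
* [GL] T. Geisser, M. Levine, *The K-theory of fields in characteristic p*, Invent. Math. 139 (2000).
* [GS1] T. Geisser, A. Schmidt, *Tame class field theory for singular varieties over algebraically closed fields*, Doc. Math. 21 (2016); arXiv:1309.4068.
* [GS2] T. Geisser, A. Schmidt, *Tame class field theory for singular varieties over finite fields*, J. Eur. Math. Soc. 19 (2017); arXiv:1405.2752.
* [GK] M. Ghosh, A. Krishna, *Zero-cycles on normal varieties*, arXiv:2012.11249.
* [GiS] H. Gillet, C. Soulé, *Descent, motives and K-theory*, J. reine angew. Math. 478 (1996).
* [HK] A. Huber, B. Kahn, *The slice filtration and mixed Tate motives*, Compos. Math. 142 (2006).
* [JS] U. Jannsen, S. Saito, *Kato homology of arithmetic schemes and higher class field theory over local fields*, Doc. Math., Extra Vol. (2003).
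* [KeS] S. Kelly, S. Saito, *Weight homology of motives*, arXiv:1411.5831.
* [KSa1] M. Kerz, S. Saito, *Chow group of 0-cycles with modulus and higher-dimensional class field theory*, Duke Math. J. 165 (2016).
* [KSa2] M. Kerz, S. Saito, *Cohomological Hasse principle and resolution of quotient singularities*, arXiv:1111.7177.
* [KSc1] M. Kerz, A. Schmidt, *Covering data and higher dimensional global class field theory*, J. Number Theory 129 (2009); arXiv:0804.3419.
* [KSc2] M. Kerz, A. Schmidt, *On different notions of tameness in arithmetic geometry*, Math. Ann. 346 (2010); arXiv:0807.0979.
* [MSA] K. Matsumi, K. Sato, M. Asakura, *On the kernel of the reciprocity map of normal surfaces over finite fields*, K-Theory 18 (1999).
* [MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, AMS, 2006.
* [RY] Z. Reichstein, B. Youssin, *Essential dimensions of algebraic groups and a resolution theorem for G-varieties*, with an appendix by J. Kollár and E. Szabó, Canad. J. Math. 52 (2000).
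* [S1] A. Schmidt, *Tame class field theory for arithmetic schemes*, Invent. Math. 160 (2005); arXiv:math/0410292.
* [S2] A. Schmidt, *Singular homology of arithmetic schemes*, Algebra Number Theory 1 (2007); arXiv:math/0703853.
* [SS] A. Schmidt, M. Spieß, *Singular homology and class field theory of varieties over finite fields*, J. reine angew. Math. 527 (2000).
* [SGA1], [SGA4] *Séminaire de Géométrie Algébrique du Bois-Marie* 1 and 4.
* [W] G. Wiesend, *Class field theory for arithmetic schemes*, Math. Z. 256 (2007).
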